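\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{parskip}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\catS}{\mathcal{S}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wBox}{\widetilde{\Box}}

\begin{document}

\title[Cubical models without connections]{Cubical models without connections: a reduction to the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Doherty's theorem that, for cubical sets without connections, triangulation is a Quillen equivalence from each ($n$-trivial, saturated) comical model structure to the corresponding complicial model structure, and from the cubical Joyal model structure to the Joyal model structure. As in the original proof, the task is to show that freely adding connections to a cubical set gives a weakly equivalent object. We use tensor products to reduce this to the interval, and we settle that case by retracting a cone. One argument covers the marked and unmarked cases.
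\end{abstract}

\maketitle

\section*{Introduction}

Doherty, Kapulkin, Lindsey and Sattler \cite{DKLS} constructed the \emph{cubical Joyal model structure}, a cubical model for $(\infty,1)$-categories. Building on \cite{CKM}, Doherty, Kapulkin and Maehara \cite{DKM} constructed the \emph{comical model structures} on marked cubical sets, which play the same role for $(\infty,n)$-categories. Both papers prove that triangulation is a Quillen equivalence with the appropriate simplicial model, provided that the cube category contains connections.

The model structures also exist on the categories $\cSet_\varnothing$ and $\cSet^+_\varnothing$ of unmarked and marked \emph{minimal cubical sets}, whose only operators are generated by faces and degeneracies. Doherty \cite{Doh22} extended the comparison to this case, and our purpose is to give a simpler proof of his result.

\begin{theorem*}[Doherty; cf.~Theorem~\ref{main}]
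Triangulation $T \colon \cSet_\varnothing \to \sSet$ is a left Quillen equivalence from the cubical Joyal model structure to the Joyal model structure. Marked triangulation $T \colon \cSet^+_\varnothing \to \sSet^+$ is a left Quillen equivalence from each ($n$-trivial, saturated) comical model structure to the corresponding complicial model structure.
\end{theorem*}

Let $i_!$ be the functor which freely adds connections, and $i^*$ the functor which forgets them. The difficulty lies in showing that the unit $\eta_X \colon X \to i^*i_!X$ is a weak equivalence. In \cite[\S 2.2]{Doh22} this is done for cubes of every dimension by lifting connections along fibrations. That argument uses a refined normal form for composites of connections, auxiliary ``approximations'' to the cubes being constructed, and three nested inductions. The unmarked theorem is then deduced through further Quillen equivalences. Doherty's later \emph{standard decomposition cubes} \cite{Doh24} give a method of filling open boxes which avoids normal forms and accommodates symmetries; that work concerns the unmarked model structures.

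Our proof rests on two observations about the cubical set $J = i^*i_!\Box^1$.
\begin{enumerate}
\item The unit at $\Box^n$ is the $n$th tensor power of $\Box^1 \to J$. Since the model structures are monoidal, only this one map needs to be studied.
\item A connection retracts the reduced cone on $J$ onto its base $J$. This cone is built from $\Box^1$ by filling inner open boxes, simply in order of dimension.
\end{enumerate}
In $J$, every cube of dimension at least $2$ is marked, so the markings in higher dimensions require almost no attention.

The overall strategy, and most of the formal steps leading from the cubes to the theorem, are taken from \cite{Doh22}. That paper also records that $i^*$ is monoidal \cite[\S 1.4]{Doh22}, although it does not apply this to the unit. Our cone is a reduced version of those in \cite[\S 5]{DKLS}, and its cubes do for the interval what Doherty's approximations do in general. The use of a connection as a contracting homotopy is familiar from the theory of $\infty$-groupoids; see for instance \cite{Mal09,Isa11}. What we contribute is the reduction to the interval and the retract argument for it.

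No result of \cite{Doh22} or \cite{Doh24} is used. Like the original proof, ours takes from \cite{DKLS,DKM} the monoidal model structures and the comparison theorems for cubical sets \emph{with} connections. These inputs are stated as Theorems~\ref{joyal} and~\ref{comical}.

\subsection*{Organization of the paper}

Section~\ref{sec:background} recalls the model structures and checks the elementary properties of $i_!$ and $i^*$. Section~\ref{sec:proof} contains the proof. We treat the unit first at the interval, then at cubes and arbitrary objects, and finally deduce the Quillen equivalences.

\section{Background}\label{sec:background}

\subsection{Model categories}

In every model category considered here, the cofibrations are the monomorphisms and all objects are cofibrant. Hence these model categories are left proper, and left Quillen functors between them preserve all weak equivalences. Moreover, coproducts, pushouts along monomorphisms, and colimits of sequences of monomorphisms are invariant under weak equivalence \cite[\S\S 5.1--5.2]{Hov99}.

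A set $S$ of cofibrations is \emph{pseudo-generating} if, among maps with fibrant codomain, the fibrations are exactly those with the right lifting property against $S$.

\begin{proposition}[{\cite[Lem.~7.14, Prop.~7.15]{JT07}}]\label{quillen-criterion}
Let $S$ be a pseudo-generating set for a model category $\catC$. Then the members of $S$ are trivial cofibrations. A left adjoint from $\catC$ to a model category is left Quillen if it preserves cofibrations and sends the members of $S$ to weak equivalences. \qed
\end{proposition}

\begin{proposition}[{\cite[Cor.~1.3.16]{Hov99}}]\label{equivalence-criterion}
A Quillen adjunction is a Quillen equivalence if its right adjoint preserves and reflects weak equivalences and every component of its unit is a weak equivalence. \qed
\end{proposition}

\subsection{Unmarked cubical sets}

For $A \subseteq \{0,1\}$, the category $\Box_A$ has as objects the posets $[1]^n = \{0<1\}^n$, $n \geq 0$. Its morphisms are the composites of the following maps:
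\begin{itemize}
\item the \emph{face maps} $\bd_{k,\varepsilon}$, which insert $\varepsilon \in \{0,1\}$ in position $k$;
\item the \emph{degeneracies} $\sigma_k$, which delete coordinate $k$;
\item the \emph{connections} $\gamma_{k,\varepsilon}$ for $\varepsilon \in A$, which replace coordinates $k$ and $k+1$ by their maximum if $\varepsilon = 0$, and by their minimum if $\varepsilon = 1$.
\end{itemize}
Every morphism can be written as $\delta\gamma\sigma$, where $\delta$, $\gamma$ and $\sigma$ are composites of face maps, connections and degeneracies respectively \cite[Thm.~5.1]{GM03}.

We write $\cSet_A$ for the category of presheaves on $\Box_A$ and $\Box^n_A$ for the representables; operators act on the right. A cube is \emph{degenerate} if it is in the image of a degeneracy or a connection of $\Box_A$. The Eilenberg--Zilber lemma \cite[Prop.~1.18]{DKLS} says that every cube is uniquely of the form $x\phi$, with $x$ non-degenerate and $\phi$ a surjection in $\Box_A$. Consequently, a cubical set is obtained from any subcomplex by attaching the missing non-degenerate cubes, in order of dimension, along the boundary inclusions $\bd\Box^n_A \to \Box^n_A$.

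The non-degenerate cubes of $\Box^n_A$ are the injective morphisms into $[1]^n$, which we call \emph{faces}. We record a face as a word in $\{0,1,*\}^n$, with $*$ indicating the free coordinates.

The cartesian product of posets makes $\Box_A$ a strict monoidal category. Day convolution then gives the \emph{geometric product} $\otimes$ on $\cSet_A$.

\begin{proposition}[{\cite[Prop.~1.24]{DKLS}}]\label{product}
The $n$-cubes of $X \otimes Y$ are the pairs $x \otimes y$ with $x \in X_k$ and $y \in Y_{n-k}$, modulo the relations $x\sigma_{\dim x+1} \otimes y = x \otimes y\sigma_1$. Each generating operator acts on the factor containing the relevant coordinate. The non-degenerate cubes of $X \otimes Y$ correspond bijectively to pairs of non-degenerate cubes. \qed
\end{proposition}

\begin{definition}
Let $1 \leq k \leq n$ and $\varepsilon \in \{0,1\}$.
\begin{itemize}
\item The \emph{$(k,\varepsilon)$-open box} in $\Box^n_A$ is the union of the $(n-1)$-dimensional faces other than $\bd_{k,\varepsilon}$.
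\item The \emph{$(k,\varepsilon)$-critical edge} is the face with $*$ in position $k$ and $1-\varepsilon$ in every other position.
\item For $n \geq 2$, collapsing this edge to a point in both the open box and the cube gives the \emph{$(k,\varepsilon)$-inner open box inclusion}.
\end{itemize}
A map is \emph{inner anodyne} if it lies in the closure of the inner open box inclusions under pushout, transfinite composition and retracts.
\end{definition}

Let $K$ be the invertible interval of \cite{DKLS}. It is formed, in the same way for every $A$, by gluing two squares along an edge and collapsing four of the outer edges. \emph{Triangulation} $T \colon \cSet_A \to \sSet$ is the cocontinuous extension of the nerve functor $[1]^n \mapsto (\Delta^1)^n$.

\begin{theorem}[{\cite[Thms.~4.2, 4.16, 6.1, Cor.~4.11]{DKLS}}]\label{joyal}
For every $A$, there is a model structure on $\cSet_A$, the \emph{cubical Joyal model structure}, whose cofibrations are the monomorphisms, and for which the inner open box inclusions and the endpoint inclusions $\Box^0_A \to K$ form a pseudo-generating set. It is monoidal for $\otimes$. If $A \neq \varnothing$, then $T$ is a left Quillen equivalence to the Joyal model structure. \qed
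\end{theorem}

We will recognize inner anodyne maps as follows.

\begin{lemma}\label{filling}
Let $X \subseteq Y$ be cubical sets. Suppose that the non-degenerate cubes of $Y$ outside $X$ are exactly an $n$-cube $y$, where $n \geq 2$, and its face $y\bd_{k,\varepsilon}$. If $y\bd_{l,\mu} \in X$ for all $(l,\mu) \neq (k,\varepsilon)$, and the $(k,\varepsilon)$-critical edge of $y$ is degenerate, then $X \to Y$ is inner anodyne.
\end{lemma}

\begin{proof}
Attaching $y\bd_{k,\varepsilon}$ and then $y$ along their boundaries exhibits $X \to Y$ as a pushout of the $(k,\varepsilon)$-open box inclusion. The attaching map collapses the critical edge, so $X \to Y$ is also a pushout of the inner open box inclusion.
\end{proof}

\subsection{Marked cubical sets}

A \emph{marked cubical set} $X$ is a cubical set $|X|$ with a set of \emph{marked} cubes of positive dimension, containing all degenerate cubes. With the maps preserving marked cubes, these form a locally presentable category $\cSet^+_A$. Colimits are computed on underlying cubical sets, and a cube of a colimit is marked when it is the image of a marked cube.

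We write $X^\flat$ for a cubical set $X$ with only its degenerate cubes marked; $\Box^n_A$ and $\bd\Box^n_A$ carry this marking by default. The functor $\tau_m$ marks all cubes of dimension greater than $m$. For $n \geq 1$, the \emph{$n$-marker} is the map $\Box^n_A \to \wBox^n_A = \tau_{n-1}\Box^n_A$. Boundary inclusions and markers generate the monomorphisms of $\cSet^+_A$. The \emph{lax Gray tensor product} $X \otimes Y$ is $|X| \otimes |Y|$, with $x \otimes y$ marked when $x$ or $y$ is marked.

\begin{definition}
A face $w \in \{0,1,*\}^n$ is \emph{$(k,\varepsilon)$-critical} if $w_k = *$ and, reading away from position $k$ in each of the two directions, the first letter different from $1-\varepsilon$ (if there is one) is $*$. Let $\Box^n_{A,k,\varepsilon}$ be $\Box^n_A$ with these faces marked.
\begin{itemize}
\item The \emph{comical open box inclusion} is the inclusion into $\Box^n_{A,k,\varepsilon}$ of the $(k,\varepsilon)$-open box, with the inherited marking.
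\item For $n \geq 2$, the \emph{comical marking extension} is $(\Box^n_{A,k,\varepsilon})' \to \tau_{n-2}\Box^n_{A,k,\varepsilon}$, where the prime indicates that all $(n-1)$-dimensional faces other than $\bd_{k,\varepsilon}$ have also been marked.
\item The \emph{Rezk maps} are the pushout products
\[
(\bd\Box^m_A \to \Box^m_A) \mathbin{\hat\otimes} (L \to \tau_0 L) \mathbin{\hat\otimes} (\bd\Box^n_A \to \Box^n_A),
\]
where $L$ ranges over the marked cubical sets specified for this purpose in \cite[\S 2]{DKM}. Each $L$ consists of two squares glued along an edge. We need only that its gluing and its non-degenerate marked cubes do not depend on $A$.
\end{itemize}
\end{definition}

Note that the top face is critical, and that every critical face other than the critical edge has dimension at least $2$.

\emph{Marked triangulation} $T \colon \cSet^+_A \to \sSet^+$ is a left adjoint with values in marked simplicial sets \cite{CKM,DKM}. It sends $\Box^n_A$ and $\wBox^n_A$ to $(\Delta^1)^n$, equipped with markings which do not depend on $A$, and it sends maps between these objects to the nerves of the underlying poset maps.

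\begin{theorem}[{\cite[Thms.~2.7, 5.24]{DKM}}]\label{comical}
For every $A$, there is a model structure on $\cSet^+_A$, the \emph{comical model structure}, whose cofibrations are the monomorphisms, and for which the comical open box inclusions and comical marking extensions form a pseudo-generating set. Adding to this set the Rezk maps, the $m$-markers for all $m>n$, or both, gives the \emph{saturated}, \emph{$n$-trivial}, and \emph{$n$-trivial saturated} comical model structures, for any $n \geq 0$.

All of these are monoidal for $\otimes$. If $A \neq \varnothing$, then $T$ is a left Quillen equivalence from each of them to the corresponding complicial model structure. \qed
\end{theorem}

The next lemma will let us do our one combinatorial argument without markings. A similar argument appears in \cite[App.~A]{Doh22}.

\begin{lemma}\label{marking}
The functor $M \colon \cSet_A \to \cSet^+_A$ given by $MX = \tau_1(X^\flat)$ sends inner anodyne maps to trivial cofibrations, in each model structure of Theorem~\ref{comical}.
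\end{lemma}

\begin{proof}
Since $M$ preserves colimits, it suffices to consider a $(k,\varepsilon)$-inner open box inclusion $X \to Y$. Let $y$ be the top cube of $Y$, of dimension $n \geq 2$. All critical faces of $y$ are marked in $MY$, since the critical edge is degenerate and the others have dimension at least $2$. Thus $MX \to MY$ factors as $MX \to P \to MY$, where the first map is a pushout of the comical open box inclusion. The objects $P$ and $MY$ can differ only in the marking of $y\bd_{k,\varepsilon}$.

If $n=2$, this face is a non-degenerate edge, so $P = MY$. If $n \geq 3$, the other $(n-1)$-dimensional faces of $y$ are already marked in $MX$, so $P \to MY$ is a pushout of the comical marking extension.
\end{proof}

\subsection{Adding and forgetting connections}

From now on, $\catC_A$ denotes either $\cSet_A$ with the cubical Joyal model structure, or $\cSet^+_A$ with one of the model structures of Theorem~\ref{comical}, the same choice being made for all $A$. We write $\catS$ for the corresponding Joyal or complicial model category. By the \emph{generators} of $\catC_A$ we mean the boundary inclusions, the markers in the marked case, and the members of the pseudo-generating set given above.

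For $A \subseteq B$, restriction along $i \colon \Box_A \to \Box_B$ is a functor $i^* \colon \cSet_B \to \cSet_A$, with a left adjoint $i_!$ given by Kan extension. Denote the unit by $\eta$. This adjunction lifts to marked cubical sets: $i^*$ leaves the marked cubes unchanged, and $i_!X$ is $i_!|X|$ with the degenerate cubes and the cubes $\eta(x)$, for $x$ marked in $X$, as its marked cubes.

\begin{lemma}\label{adjunction}
The adjunction $i_! : \catC_A \rightleftarrows \catC_B : i^*$ has the following properties.
\begin{enumerate}
\item\label{adj-colim} The functor $i^*$ preserves monomorphisms and has a right adjoint $i_*$.
\item\label{adj-gens} Up to isomorphism, $i_!$ sends each generator of $\catC_A$ to the corresponding generator of $\catC_B$.
\item\label{adj-quillen} The functor $i_!$ is left Quillen, and $i^*$ reflects trivial fibrations.
\item\label{adj-T} There is a natural isomorphism $Ti_! \cong T$.
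\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{adj-colim}) As $i^*$ changes neither the sets of cubes nor the markings, it preserves monomorphisms and colimits. The adjoint functor theorem provides $i_*$.

(\ref{adj-gens}) On unmarked objects, $i_!$ is the cocontinuous extension of a strict monoidal functor, so it preserves representables, colimits and $\otimes$. Every cube of $\Box^n_A$ factors through a smallest face. Hence a union of faces is the colimit of the faces it contains, ordered by inclusion, and $i_!$ sends it to the union of the same faces in $\Box^n_B$. This deals with boundaries and open boxes. The inner open box inclusions, $K$ and $|L|$ are obtained from these and from representables by the same colimits for $A$ and for $B$.

The description of the marking of $i_!X$ now gives the claim for markers, comical open box inclusions, comical marking extensions, and $L \to \tau_0L$. For the other Rezk maps, observe that $i_!$ preserves the lax Gray tensor product. Indeed, every non-degenerate cube of $i_!X$ comes from $X$, and likewise for $Y$. So in both $i_!(X \otimes Y)$ and $i_!X \otimes i_!Y$, the marked cubes are the degenerate ones and the cubes $\eta(x) \otimes \eta(y)$ with $x$ or $y$ marked.

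(\ref{adj-quillen}) The first claim follows from (\ref{adj-gens}) and Proposition~\ref{quillen-criterion}. If $i^*p$ is a trivial fibration, then by (\ref{adj-gens}) and adjointness, $p$ lifts against the generating cofibrations of $\catC_B$.

(\ref{adj-T}) Both functors preserve colimits. They agree on the dense full subcategory spanned by the $\Box^n_A$, together with the $\wBox^n_A$ in the marked case.
\end{proof}

\section{Equivalence of the cubical and simplicial model structures}\label{sec:proof}

In the notation just introduced, the theorem of the introduction reads as follows.

\begin{theorem}\label{main}
Triangulation $T \colon \catC_\varnothing \to \catS$ is a left Quillen equivalence.
\end{theorem}

In the next two subsections, we fix a non-empty $B \subseteq \{0,1\}$ and study the unit $\eta$ for the inclusion $i \colon \Box_\varnothing \to \Box_B$. We abbreviate $\Box^n_\varnothing$ to $\Box^n$. The $m$-cubes of $i^*i_!\Box^n = i^*\Box^n_B$ are the maps $[1]^m \to [1]^n$ in $\Box_B$, and $\eta_{\Box^n}$ is the inclusion of those lying in $\Box_\varnothing$. Since $i^*\Box^n_B$ is a minimal cubical set, such a cube is non-degenerate exactly when it depends on all of its $m$ variables.

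\subsection{The unit at the interval}

Here we work without markings. Let $J = i^*\Box^1_B$. This has the same vertices and edges as $\Box^1$; we denote the vertices by $0$ and $1$, and the non-degenerate edge by $t$.

\begin{proposition}\label{interval}
The inclusion $\eta \colon \Box^1 \to J$ is inner anodyne.
\end{proposition}

An example shows why the proof involves a retract.

\begin{example}
For $B = \{0\}$, the cubical set $J$ has one non-degenerate cube in each dimension $n \geq 1$, namely $c_n(u_1,\dots,u_n) = \max(u_1,\dots,u_n)$. We cannot adjoin $c_n$ and $c_{n+1}$ together by filling an open box, because $c_n$ occurs $n+1$ times as a face of $c_{n+1}$. In the cone used below, the cube $c_n \otimes t$ lies over $c_{n+1}$, and it has $c_n \otimes 0$ as a face only once.
\end{example}

\begin{proof}[Proof of Proposition~\ref{interval}]
We assume that $0 \in B$. For $B = \{1\}$, interchange the values $0$ and $1$ and replace $\max$ by $\min$ in what follows.

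For a subcomplex $\Box^1 \subseteq X \subseteq J$, define the reduced cone
\[
CX = (X \otimes \Box^1) \big/ \big( (X \otimes \{1\}) \cup (\{1\} \otimes \Box^1) \big) \ \subseteq\ CJ.
\]
By Proposition~\ref{product}, its non-degenerate cubes are the collapsed point and the cubes $x \otimes 0$ and $x \otimes t$, where $x$ runs over the non-degenerate cubes of $X$ other than the vertex $1$. Let $b \colon J \to CJ$ be the inclusion of the base, $b(x) = x \otimes 0$.

Send a cube $x \otimes y$ of $J \otimes \Box^1$ to the cube $\gamma_{1,0} \circ (x \times y)$ of $J$, that is, to the function
\[
(u,v) \longmapsto \max(x(u),y(v)).
\]
This respects the relations and operators of Proposition~\ref{product}, so it defines a map $J \otimes \Box^1 \to J$. As $\max(a,1) = \max(1,a) = 1$, it descends to a map $r \colon CJ \to J$. As $\max(a,0) = a$, we have $rb = \id$. Thus $\eta$ is a retract of $b\eta$:
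\[
\xymatrix{
\Box^1 \ar@{=}[r] \ar[d]_{\eta} & \Box^1 \ar@{=}[r] \ar[d]^{b\eta} & \Box^1 \ar[d]^{\eta} \\
J \ar[r]^-{b} & CJ \ar[r]^-{r} & J.
}
\]
It therefore suffices to show that both inclusions $b(\Box^1) \subseteq C\Box^1 \subseteq CJ$ are inner anodyne.

The non-degenerate cubes of $C\Box^1$ outside $b(\Box^1)$ are the square $t \otimes t$ and its $(1,0)$-face $0 \otimes t$. The other three faces of the square lie in $b(\Box^1)$, and its $(1,0)$-critical edge $t \otimes 1$ has been collapsed. So Lemma~\ref{filling} applies to the first inclusion.

For the second, build $J$ from $\Box^1$ by adjoining non-degenerate cubes one at a time, in order of dimension. Let $X \subseteq X'$ be one such step, adjoining a cube $x$ of dimension $n \geq 2$. The non-degenerate cubes of $CX'$ outside $CX$ are $x \otimes t$ and its $(n+1,0)$-face $x \otimes 0$. The remaining faces, $x\bd_{k,\varepsilon} \otimes t$ and $x \otimes 1$, lie in $CX$. The $(n+1,0)$-critical edge of $x \otimes t$ is
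\[
x(1,\dots,1) \otimes t.
\]
Since $x \colon [1]^n \to [1]$ is monotone and not constant, $x(1,\dots,1) = 1$, and so this edge has been collapsed. By Lemma~\ref{filling}, $CX \subseteq CX'$ is inner anodyne. The composite of all these steps is $C\Box^1 \subseteq CJ$.
\end{proof}

\subsection{The unit at an arbitrary object}

We now return to the model category $\catC_\varnothing$, marked or unmarked, with the aim of proving the following.

\begin{proposition}\label{unit}
For every $X \in \catC_\varnothing$, the unit $\eta_X \colon X \to i^*i_!X$ is a weak equivalence.
\end{proposition}

The passage from the interval to higher cubes is provided by a tensor decomposition.

\begin{lemma}\label{power}
For $n \geq 0$, the map
\[
\mu \colon (i^*\Box^1_B)^{\otimes n} \to i^*\Box^n_B, \qquad x_1 \otimes \dots \otimes x_n \mapsto x_1 \times \dots \times x_n,
\]
is an isomorphism in $\catC_\varnothing$. It identifies $(\eta_{\Box^1})^{\otimes n}$ with $\eta_{\Box^n}$.
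\end{lemma}

\begin{proof}
For $n = 0$ both sides are a point, so let $n \geq 1$. By Proposition~\ref{product}, $\mu$ is a well-defined map of underlying cubical sets. If each $x_k$ depends on all of its variables, then so does the product, and the variables of $x_k$ can be recovered as those on which the $k$th coordinate of the product depends. Thus $\mu$ sends non-degenerate cubes injectively to non-degenerate cubes.

Conversely, the factorization $\delta\gamma\sigma$ of a non-degenerate cube of $i^*\Box^n_B$ has $\sigma = \id$. An identity map is a product of maps of $\Box_B$ with codomain $[1]$. This property is preserved by postcomposition with a connection, which merges two adjacent factors, and with a face map, which inserts a factor $[1]^0 \to [1]$. Hence our cube is a product $x_1 \times \dots \times x_n$, whose factors must depend on all of their variables. So $\mu$ is bijective on non-degenerate cubes, and therefore on all cubes by the Eilenberg--Zilber lemma.

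In the marked case, a cube of $i^*\Box^n_B$ is marked exactly when it is degenerate in $\Box^n_B$, that is, when it is not injective. A product fails to be injective exactly when one of its factors does, so $\mu$ preserves and reflects markings.

Finally, the restriction of $\mu$ to $(\Box^1)^{\otimes n} = \Box^n$ is the inclusion $\eta_{\Box^n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unit}]
First, $\eta_{\Box^1}$ is a trivial cofibration. In the unmarked case this follows from Proposition~\ref{interval}. In the marked case, note that a map $[1]^m \to [1]$ is non-injective exactly when $m \geq 2$ or it is a degenerate edge. So $\eta_{\Box^1}$ is the image under $M$ of $\Box^1 \to J$, and Lemma~\ref{marking} applies.

By Lemma~\ref{power}, $\eta_{\Box^n}$ is the composite of the maps
\[
(i^*\Box^1_B)^{\otimes (k-1)} \otimes \eta_{\Box^1} \otimes \Box^{n-k}, \qquad 1 \leq k \leq n.
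\]
These are trivial cofibrations, because the model structure is monoidal and all objects are cofibrant.

Put $R = i^*i_!$. By Lemma~\ref{adjunction}, $R$ preserves colimits and monomorphisms. Hence the class of objects at which $\eta$ is a weak equivalence is closed under coproducts, pushouts along monomorphisms, and colimits of sequences of monomorphisms. It contains the empty object and every $\Box^n$. An $n$-dimensional cubical set is obtained from its $(n-1)$-skeleton by attaching copies of $\Box^n$ along the $(n-1)$-dimensional object $\bd\Box^n$. By induction on dimension, and then by taking the union of the skeleta, the class contains every cubical set, minimally marked in the marked case. This finishes the unmarked case.

For an arbitrary marked cubical set $X$, consider the naturality square
\[
\xymatrix{
{|X|^\flat} \ar[r] \ar[d]_{\eta} & X \ar[d]^{\eta} \\
R(|X|^\flat) \ar[r] & RX.
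}
\]
The horizontal maps are identities on underlying cubical sets. By the description of $i_!$, a cube of $RX$ is marked exactly when it is marked in $R(|X|^\flat)$ or is the image of a marked cube of $X$. So the square is a pushout. Its top map is a cofibration and its left map is a weak equivalence, so $\eta_X$ is a weak equivalence by left properness.
\end{proof}

\subsection{The Quillen equivalences}

What remains is formal. We first obtain Doherty's comparison between the four cube categories.

\begin{theorem}\label{comparison}
For all $A \subseteq B \subseteq \{0,1\}$, both $i_! : \catC_A \rightleftarrows \catC_B : i^*$ and $i^* : \catC_B \rightleftarrows \catC_A : i_*$ are Quillen equivalences.
\end{theorem}

\begin{proof}
There is nothing to prove if $A = B$. Suppose next that $A = \varnothing \neq B$. By Lemma~\ref{adjunction}, each member of the pseudo-generating set of $\catC_B$ has the form $i_!j$ for a trivial cofibration $j$. By Proposition~\ref{unit} and two-out-of-three, $i^*i_!j$ is a weak equivalence. Since $i^*$ is a left adjoint preserving monomorphisms, it is left Quillen by Proposition~\ref{quillen-criterion}. In particular, it preserves weak equivalences.

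To see that it also reflects them, suppose that $i^*f$ is a weak equivalence, and write $f = pj$ with $j$ a trivial cofibration and $p$ a fibration. Then $i^*p$ is a weak equivalence by two-out-of-three, and a fibration since $i^*$ is right Quillen. By Lemma~\ref{adjunction}(\ref{adj-quillen}), $p$ is a trivial fibration, so $f$ is a weak equivalence.

Propositions~\ref{equivalence-criterion} and~\ref{unit} now show that $i_! \dashv i^*$ is a Quillen equivalence. Thus $i^*$ induces an equivalence of homotopy categories, and so $i^* \dashv i_*$ is a Quillen equivalence too.

For general $A$, consider the forgetful functors $\catC_B \to \catC_A \to \catC_\varnothing$. The second functor and the composite preserve and reflect weak equivalences, and induce equivalences of homotopy categories. Hence the same is true of the first. This functor is right Quillen by Lemma~\ref{adjunction}, and left Quillen because it preserves monomorphisms and weak equivalences. Both adjunctions are therefore Quillen equivalences.
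\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $B = \{0,1\}$. By Lemma~\ref{adjunction}(\ref{adj-T}), the functor $T \colon \catC_\varnothing \to \catS$ is isomorphic to the composite
\[
\catC_\varnothing \xrightarrow{\ i_!\ } \catC_B \xrightarrow{\ T\ } \catS.
\]
The first functor is a left Quillen equivalence by Theorem~\ref{comparison}. The second is one by Theorem~\ref{joyal} in the unmarked case, and by Theorem~\ref{comical} in the marked case.
\end{proof}

\end{document}
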